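\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bv}{{\bf v}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Local semicircle law and complete delocalization for\\
adaptively generated Wigner matrices}
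\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N\times N$ Hermitian or real symmetric random matrices whose entries
are generated one at a time. The position of the next entry, its variance and the
rest of its distribution may all depend on the past in an arbitrary way. We assume
that each entry is conditionally centered and sub-Gaussian, and that the conditional
variances are of order $1/N$ and add up to one in each row. We prove that the
semicircle law holds in the bulk on all scales $\eta\ge N^{-1}(\log N)^C$, with error
$(N\eta)^{-1}$ for the Stieltjes transform and $(N\eta)^{-1/2}$ for the entries of the
Green function, up to logarithmic factors. Apart from these factors, the scale and
the errors are optimal. All bulk eigenvectors are completely delocalized. Thus the
theorems of Erd\H os, Schlein and Yau require neither independence nor a
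deterministic variance profile.
\end{abstract}

\section{Introduction}

Wigner's theorem identifies the semicircle distribution as the limiting eigenvalue
density of a large Hermitian matrix with independent centered entries. When the
variances in each row add up to one, the limit is supported on $[-2,2]$, and a bulk
interval of length $\eta$ should contain about $N\eta$ eigenvalues. The classical
theorem concerns fixed $\eta$. A {\it local semicircle law} lets $\eta$ shrink with
$N$, and $\eta\gg 1/N$ is the most one can ask for. Erd\H os, Schlein and Yau
\cite{ESY} were the first to come within a logarithmic factor of this scale. For
i.i.d.\ entries with a logarithmic Sobolev inequality they proved the law for
$\eta\ge N^{-1}(\log N)^8$, with probability $1-e^{-c(\log N)^2}$. They deduced that
normalized bulk eigenvectors are {\it completely delocalized}: no component exceeds
$N^{-1/2}$ by more than a power of $\log N$.

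In this paper we remove the independence assumption from both results. We replace it
by hypotheses like those of the martingale central limit theorem. The entries are
conditionally centered, and the conditional variances are prescribed only through
their order of magnitude and their row sums. The order in which the matrix is filled
may be chosen adaptively as well.

For independent entries, \cite{ESY} has been sharpened many times. The scale
$\eta\gg1/N$ was reached in \cite{ESY2}. The error $(N\eta)^{-1}$ was obtained up to
logarithmic corrections in \cite{EYY}, for deterministic doubly stochastic variance
profiles, and without corrections for Wigner matrices in \cite{CMS}. The moment
assumptions were lowered in \cite{GNT4,A}, and sharp bounds on eigenvectors are given in
\cite{BL,O}. For dependent entries, local laws are known when correlations or
cumulants decay with the distance between positions \cite{AEK,EKS}, and for sample
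covariance matrices with independent columns \cite{FMPW,MM}. The models closest to
ours are the matrices with martingale structure of G\"otze and Tikhomirov \cite{GT},
G\"otze, Naumov and Tikhomirov \cite{GNT}, and Merlev\`ede, Peligrad and Peligrad
\cite{MPP}. Those papers prove the semicircle law on the macroscopic scale, when the
conditional variances are asymptotically deterministic in an averaged sense.

\bigskip

Let $H=(h_{ij})$ be an $N\times N$ Hermitian matrix, possibly real. Put $T=N(N+1)/2$,
let $\cF_0\subset\dots\subset\cF_T$ be a filtration, and write
$\E_t=\E[\,\cdot\,|\cF_t]$. Let $\pi_t=\{i_t,j_t\}$, $1\le t\le T$, be a random
enumeration of the positions $\{i,j\}$, $i\le j$. We call $H$ {\it adaptively generated}
if $\pi_t$ is $\cF_{t-1}$-measurable and $h_{i_tj_t}$ is $\cF_t$-measurable. For
$i\neq j$ we define the random variable
\[
 s_{ij}=s_{ji}=\E_{t-1}|h_{ij}|^2\qquad\text{on the event } \pi_t=\{i,j\}.
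\]
We assume that for some constant $K\ge1$ the following conditions hold almost surely.
\begin{itemize}
\item[{\bf C1)}] $\E_{t-1}\,h_{i_tj_t}=0$ for all $t$.
\item[{\bf C2)}] $\E_{t-1}\exp\big(N|h_{i_tj_t}|^2/K\big)\le2$ for all $t$.
In particular, $s_{ij}\le K/N$.
\item[{\bf C3)}] $s_{ij}\ge (KN)^{-1}$ for $i\ne j$, and
$\big|\sum_{j\ne i}s_{ij}-1\big|\le K/N$ for all $i$.
\end{itemize}
There is no condition on $\E_{t-1}h_{i_tj_t}^2$. The ensembles of \cite{ESY} satisfy
C1)--C3), as do sub-Gaussian martingale differences of conditional variance $1/N$,
placed in any order. For an example with random variances, choose edge-disjoint
$4$-cycles in the complete graph on $\{1,\dots,N\}$. Just before the first entry of a
cycle is drawn, give its edges the alternating variances $(1\pm\vartheta)/N$. Here
$\vartheta\in[-\frac12,\frac12]$ may be any function of the past, for instance of the
eigenvectors of the partly filled matrix. Give all other edges variance $1/N$.
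It would not be enough to impose the row sum condition in expectation: a Wigner matrix
multiplied by a non-constant positive random scalar violates even the macroscopic law.

\bigskip

{\it Notation.} The letters $C$ and $c$ stand for positive constants that may depend on
$K$ and on the parameter $\kappa$ below. Constants that appear as exponents of $\log N$
are numerical. Throughout, $N$ is large, depending on $K$ and $\kappa$. A vector is
identified with the diagonal matrix having the same entries, $\one=(1,\dots,1)^\tp$,
and $\circ$ is the entrywise product.

\bigskip

Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $H$, and let $\cN_\cI$ be the number of
them in an interval $\cI$. For $z=E+i\eta$, $\eta>0$, set
\[
 G_z=(H-z)^{-1},\qquad m_N(z)=\frac1N\Tr G_z,\qquad
 m_{sc}(z)=\int_{-2}^2\frac{\varrho_{sc}(x)\,dx}{x-z},\qquad
 \varrho_{sc}(x)=\frac{\sqrt{4-x^2}}{2\pi}.
\]
We can now state our results.

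\begin{theorem}\label{thm:sc}
There are numerical constants $C_1$ and $C_*>2C_1$ with the following property. Let $H$
be adaptively generated and satisfy C1)--C3), and let $\kappa\in(0,1)$. Then, with
probability at least $1-e^{-c(\log N)^2}$,
\be\label{law}
 |m_N(z)-m_{sc}(z)|\le\frac{(\log N)^{C_1}}{N\eta},\qquad
 \max_{a,b}\big|(G_z)_{ab}-m_{sc}(z)\delta_{ab}\big|\le\frac{(\log N)^{C_1}}{\sqrt{N\eta}}
\ee
simultaneously for all $|E|\le2-\kappa$ and $N^{-1}(\log N)^{C_*}\le\eta\le1$.
On the same event, every interval $\cI\subset[-2+\kappa,2-\kappa]$ satisfies
\be\label{count}
 \Big|\cN_\cI-N\int_\cI\varrho_{sc}(x)\,dx\Big|\le(\log N)^{C_*+2}.
\ee
\end{theorem}

Apart from the logarithms, these bounds cannot be improved even for Gaussian matrices.
We do not remove the logarithms, and we do not treat the spectral edges. The exponent
$C_*$ given by the proof is larger than the exponent $8$ of \cite{ESY}. For independent
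entries the results quoted above are sharper in these respects.

\begin{theorem}\label{thm:deloc}
Under the assumptions of Theorem \ref{thm:sc},
\[
 \P\Big\{\exists\,\bv,\mu:\ H\bv=\mu\bv,\ \|\bv\|=1,\ |\mu|\le2-\kappa,\
 \|\bv\|_\infty\ge\frac{2(\log N)^{C_*/2}}{N^{1/2}}\Big\}\le e^{-c(\log N)^2}.
\]
\end{theorem}

We outline the proof. The argument of \cite{ESY} uses the independence of a row from
the complementary minor, which is lost here. We insert the entries in the order in
which they are generated, and we compensate each of them by a shift of the diagonal.
The resulting Green function $G(t)$ starts at $m_{sc}$, ends near $G_z$, and is almost a
martingale. This is a form of the method of characteristics \cite{P,SW}. Henheik and
Knowles \cite{HK} recently ran that method along a jump process, with a matrix-valued
characteristic, for random graphs with independent edges.

The quadratic variation of $G_{ab}$ is a sum of terms $s_{ij}|G_{ai}|^2|G_{jb}|^2$. The Ward
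identity controls such a sum when the weights factorize. In our case the positions filled
during a period of time form an arbitrary graph, and they may have been selected because
$G$ is large there. We therefore prove an estimate that is uniform over all selections.
In a weighted operator norm, the matrix $(|G_{ab}|^2)$ is close to
$(|m_{sc}|^{-2}-S)^{-1}$, where $S$ contains the variances used so far. This approximation
and the Riccati equation behind it come from the theory of band matrices
\cite{EKYY,DY,YY}. To prove it for an adaptive order, we let the noise in the Riccati equation
act on test vectors indexed by a row and by the rank of an entry in the filling order of that
row. On this space the noise is a matrix martingale up to a small drift. One bound on its norm then
covers all test vectors, including those that depend on the future.

\section{Proof of Theorem \ref{thm:sc}}

Put $\phi=\log N$. We replace $h_{ij}$ by $h_{ij}\one(|h_{ij}|\le\phi N^{-1/2})$, keeping the
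filtration, the positions and the $s_{ij}$. By C2), this changes $H$ with probability at most
$e^{-c\phi^2}$, and it changes the first two conditional moments by $O(N^{-10})$. The latter
errors are absorbed by every error term below and will not be displayed. We set
$s_{ii}=1/N$, whatever the variance of $h_{ii}$ may be.

Fix $z$ in the slightly larger domain $|E|\le2-\kappa/2$, $\phi^{C_*}/(2N)\le\eta\le2$, and
write $m=m_{sc}(z)$. Then
\[
 z=-m-m^{-1},\qquad c\le\im m\le|m|\le1,\qquad |m|^{-2}-1=\eta/\im m .
\]

\step{The interpolation}
Let $H(t)$ and $S(t)$ agree with $(h_{ij})$ and $(s_{ij})$ at the positions
$\pi_1,\dots,\pi_t$ and vanish elsewhere. Define
\[
 \sigma(t)=S(t)\one,\qquad \tau(t)=|m|^{-2}-\sigma(t),\qquad
 k(t)=\sum_i\tau_i(t),\qquad \Psi(t)=k(t)^{-1/2},
\]
\[
 G(t)=\big(m^{-1}+m\sigma(t)+H(t)\big)^{-1},\qquad X(t)=G(t)-m,\qquad \e=(N\eta)^{-1/16}.
\]
By C3), $\tau_i(T)$ is comparable to $\eta$, and each step lowers $k$ by an amount
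comparable to $1/N$. Hence, for $l\ge1$,
\be\label{sums}
 cN^{-1/2}\le\Psi\le C\e^8,\qquad \frac1N\sum_{u\le T}\Psi(u)^2\le C\phi,\qquad
 \frac1N\sum_{u\le t}\Psi(u)^{2+l}\le C\Psi(t)^l .
\ee
The imaginary part of $G^{-1}$ is $-\tau\im m$. So $G$ exists, $\|G\|\le C/\eta$, and we
have the Ward identity
\be\label{ward}
 G\tau G^*=G^*\tau G=\frac{G-G^*}{2i\im m}.
\ee

We have $X(0)=0$. Let $t_*$ be the first time at which
$\max_{a,b}|X_{ab}(t)|>\phi^{C_0}\Psi(t)$, and let $t_*=T$ if there is no such time.
We will prove that, with probability at least $1-e^{-c\phi^2}$,
\be\label{goal}
 \max_{a,b}|X_{ab}(t)|\le\phi^C\Psi(t)\qquad(t\le t_*)
\ee
with an exponent $C$ that does not depend on $C_0$. We then choose $C_0>C$, and finally
$C_*$ large. To keep track of this order, {\it an explicit factor $\phi^C$ always has an
exponent independent of $C_0$ and $C_*$}. We write $x\prec y$ or $x=O_\prec(y)$ if
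$|x|\le\phi^{C'}y$, where $C'$ may depend on $C_0$ but not on $C_*$. In particular,
$x\prec\e^{1/2}$ implies $|x|\le1/2$.

Let $X'$ be any of $X,\overline X,X^\tp,X^*$. At times $t<t_*$, \eqref{ward} gives
\be\label{ward2}
 \sum_b\tau_b|X'_{ab}|^2\le C,\qquad \|\tau^{1/2}X'\tau^{1/2}\|\le C,\qquad
 \|\one_\Lambda X'\tau^{1/2}\|^2\prec1+|\Lambda|\Psi
\ee
for every index $a$ and every set $\Lambda$ of indices. For the last bound, restrict
\eqref{ward} to $\Lambda\times\Lambda$, where its entries are $\delta_{ab}+O_\prec(\Psi)$.

We use two martingale inequalities. If a scalar martingale $M$ starting at zero has increments
bounded by predictable numbers $\gamma_u\le N^C$, the exponential supermartingale behind
Azuma's inequality gives
\be\label{azuma}
 |M(t)|\le\phi\Big(\sum_{u\le t}\gamma_u^2\Big)^{1/2}+N^{-10}.
\ee
Next, let $M$ be a $d_1\times d_2$ matrix martingale starting at zero, with increments $\xi_u$
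of norm at most a deterministic $\ell$. Let $\nu_t^2$ be the larger of
$\|\sum_{u\le t}\E_{u-1}\xi_u\xi_u^*\|$ and $\|\sum_{u\le t}\E_{u-1}\xi_u^*\xi_u\|$.
The matrix Freedman inequality \cite[Corollary 1.3]{T} states that
\[
 \P\{\exists t:\ \|M(t)\|\ge x,\ \nu_t\le\nu\}
 \le(d_1+d_2)\exp\Big(-\frac{x^2/2}{\nu^2+\ell x/3}\Big).
\]
For $d_1,d_2\le N^C$ it gives
\be\label{freedman}
 \|M(t)\|\le\phi\,\nu_t+\phi^2\ell .
\ee
After a union bound over dyadic values of the variation, \eqref{azuma} and \eqref{freedman}
hold for all $t\le T$ outside an event of probability $e^{-c\phi^2}$. We apply them to
polynomially many martingales, started at all deterministic times and stopped at $t_*$.
From now on we work on the event where all these bounds hold.

\step{One step}
In formulas for step $u\le t_*$, matrices without a time argument are taken at time $u-1$.
Let $\Delta=H(u)-H(u-1)$, $\Sigma=S(u)-S(u-1)$ and $V=\Delta+m\,\mathrm{diag}(\Sigma\one)$. Then
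\[
 G(u)-G=GUG,\qquad U=-V(1+GV)^{-1}=-V+VGV-\cdots .
\]
The matrix $U$ is supported on $\pi_u\times\pi_u$, and $U=-\Delta+O(\phi^2/N)$.
If $\pi_u=\{i,j\}$ with $i\ne j$, then
\be\label{EU}
 \E_{u-1}U_{ii}=s_{ij}X_{jj}+O(\phi^3N^{-3/2}),\qquad
 \E_{u-1}U_{ij}=\omega_{ij}X_{ji}+O(\phi^3N^{-3/2}),
\ee
where $\omega_{ij}=\E_{u-1}h_{ij}^2$, so that $|\omega_{ij}|\le s_{ij}$. In particular
$\E_{u-1}U\prec\Psi/N$. At the $N$ diagonal steps we only use $\E_{u-1}U=O(\phi^2/N)$, and we set
$\omega_{ii}=0$.

An ordered pair $q=(i,j)$ has a reverse $\bar q=(j,i)$, a weight $s_q=s_{ij}$, and a time $t_q$
at which it is filled. We write $q\in a$ if $i=a$. {\it A pair used as a matrix or vector index stands
for its first component, and the quantity is evaluated just before the pair is filled.} Thus
\[
 X_{aq}=X_{ai}(t_q-1),\qquad X_{\bar qq}=X_{ji}(t_q-1),\qquad \Psi_q=\Psi(t_q-1).
\]
In a formula for a quantity at time $t$, sums over $q$ are restricted to $t_q\le t$.
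If no time is indicated, they are restricted to $t_q\le t_*$.

Write $X=M+D$, where $M$ is a martingale and $D(t)=\sum_{u\le t}G(\E_{u-1}U)G$. Since
$\sum_u\max_{x,y\in\pi_u}|G_{ax}G_{yb}|^2\le CN$, \eqref{azuma} yields
\be\label{M}
 |M_{ab}(u)-M_{ab}(r)|^2\le C\phi^4\sum_{r<t_q\le u}s_q|G_{aq}|^2|G_{\bar qb}|^2+C\phi^6/N .
\ee
By \eqref{EU},
\be\label{D}
 D_{ab}=\sum_qs_qG_{aq}G_{qb}X_{\bar q\bar q}+J_{ab}
 +O\Big(\frac{\phi^3}{\sqrt N}\sum_qs_q\big(|G_{aq}|^2+|G_{qb}|^2\big)\Big)+O_\prec(\Psi^2),
\ee
where
\[
 J_{ab}=\sum_q\omega_qX_{aq}X_{\bar qq}X_{\bar qb}.
\]
The last error in \eqref{D} accounts for the diagonal steps and for the replacement of $G$ by $X$ in $J$.

\step{The matrices $\cT^\pm$ and $\Theta^\pm$}
Put $\mu_+=|m|^2$, $\mu_-=m^2$, and
\[
 \cT^+=G\circ\overline G,\qquad \cT^-=G\circ G^\tp,\qquad
 \Theta^\pm=(\mu_\pm^{-1}-S)^{-1},\qquad Z^\pm=\cT^\pm-\Theta^\pm .
\]
For $v\in\bC^N$ let $\langle v\rangle=N^{-1}\sum_iv_i$ and $\|v\|_\tau^2=\sum_i\tau_i|v_i|^2$.
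The row sums of $S(T)-S(t)$ are at most $\tau(t)$. Therefore, at any time,
\[
 v^*(|m|^{-2}\pm S)v=\|v\|_\tau^2+\frac12\sum_{i,j}S_{ij}|v_i\pm v_j|^2
 \ge\frac14\sum_{i,j}s_{ij}|v_i\pm v_j|^2 .
\]
With the minus sign and C3), this gives
\be\label{coercive}
 \|v\|_*^2:=v^*(|m|^{-2}-S)v\ge c\big(\|v\|_\tau^2+\|v-\langle v\rangle\one\|^2+k|\langle v\rangle|^2\big),
\ee
and so $\|\Theta^+\|\le CN/k$. The two signs together show that the spectrum of $S$ lies in
$[-|m|^{-2}+c,|m|^{-2}]$. As $\im m\ge c$, we get $\|\Theta^-\|\le C$. From
$\Theta=\mu+\mu^2S+\mu^2S\Theta S$ we conclude that
\be\label{Theta}
 \Theta^+_{ab}=\mu_+\delta_{ab}+O(\Psi^2),\qquad \Theta^-_{ab}=\mu_-\delta_{ab}+O(1/N).
\ee

A {\it profile} is a family of numbers $F_a(u)\ge0$, indexed by $1\le a\le N$ and $u<t_*$.
We call it {\it negligible} if
\[
 \sum_a\sum_{q\in a}s_q\max_{u<t_q}F_a(u)\prec\e^{1/2},
\]
and {\it tame} if it is bounded by $\phi^C\Psi(u)^2$ plus a negligible profile. For families of
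profiles the constants are understood to be uniform. Averages and running maxima of tame profiles
are tame. A tame profile satisfies $\sum_qs_qF_q\le\phi^C$.

The next lemma is proved in Section \ref{sec:lemma}.

\begin{lemma}\label{lm:main}
{\rm (i)} Let $l\in\{1,2\}$, and let $c_q\prec\Psi_q^l$ be arbitrary, possibly random, coefficients.
Then the profiles $a\mapsto\big|\sum_qs_qc_qZ^\pm_{aq}\big|^{2/l}$ are negligible.

{\rm (ii)} The profiles $a\mapsto|D_{ab}|^2$, for each $b$, and $a\mapsto|J_{aa}|^2$ are negligible.

{\rm (iii)} $\sum_qs_q|J_{q\bar q}|^2\prec\e^2$.
\end{lemma}

We shall also use the operators
\[
 (\cP_rF)_a(u)=\sum_{q\in a,\ r<t_q\le u}s_qF_{\bar q},\qquad \cP=\cP_0 .
\]
Acting on arrays $(F_q)$, they have norm at most $2$ in $L^1$, $L^2$ and $L^\infty$ with respect to
the weights $s_q$. They preserve tameness. Since $s_{ij}\le K/N$,
\be\label{P2}
 (\cP_r^2F)_a(u)\le\frac KN\sum_{r<t_q\le u}s_qF_q .
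\ee
Finally, for a small $\theta\ge\e^6$, we cut $\{1,\dots,t_*\}$ into consecutive {\it $\theta$-epochs}
$I=(r,t]$. An epoch ends as soon as $k(t)\le(1-\theta)k(r)$, or at $t_*$. There are at most
$C\phi/\theta$ epochs. In each of them $\Psi$ is constant up to a factor $2$, and
$\sum_{t_q\in I}s_q\le2\theta k(r)$.

\step{Rows and columns of $X$ are tame}
Fix $b$ and let $g_a=|X_{ab}|^2$. In \eqref{M} we use
$|G_{\bar qb}|^2\le2g_{\bar q}+2\cdot\one(\bar q\in b)$. In the part containing $g_{\bar q}$ we write
$|G_{aq}|^2=\Theta^+_{aq}+Z^+_{aq}$, and we apply \eqref{Theta} and Lemma \ref{lm:main}(i) with
$c_q=g_{\bar q}$. Lemma \ref{lm:main}(ii) controls $D$. We obtain, for $r\le u<t_*$,
\be\label{key}
 g_a(u)\le Cg_a(r)+\phi^5(\cP_rg)_a(u)+\phi^5\sum_{r<t_q\le u}s_q\Psi_q^2g_q+\cE_a(u).
\ee
Here $\cE$ is nondecreasing in time, and it is the sum of a tame profile and $\phi^5F^b$, where
$F^b_a=\sum_{\bar q\in b}s_q|G_{aq}|^2$.

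We claim the following. {\it If a profile $g$ with $g(0)=0$ and $\sum_a\tau_ag_a\le C$ satisfies
\eqref{key} with a tame $\cE$, then the right side of \eqref{key} for $r=0$ is tame.}

To see this, take a $\theta$-epoch $I=(r,t]$ with $\theta=\phi^{-11}$, and put
$c_I=\sum_{t_q\in I}s_qg_q$. Insert \eqref{key} once into its own term $\cP_rg$, use \eqref{P2},
and sum over the pairs filled during $I$. These pairs have total weight at most $\tau_a(r)$ in
row $a$, so
\[
 c_I\le C\phi^5\Big(\sum_a\tau_a(r)g_a(r)+\phi^5\theta c_I+\phi^C\Big)+C\phi^{10}\theta c_I .
\]
Hence $c_I\le\phi^C$, and summing over the epochs gives $\sum_qs_qg_q\le\phi^C$. For $r=0$, the
sum in \eqref{key} is thus at most $\phi^C\Psi(u)^2$. Moreover $\cP g$ is bounded by a tame profile plus
$\phi^5\cP^2g\le\phi^C/N$. This proves the claim.

We first apply the claim to the average of \eqref{key} over $b$. The average of $F^b_a$ is
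$N^{-1}\sum_qs_q\cT^+_{aq}$. It is tame by \eqref{Theta} and Lemma \ref{lm:main}(i) with $c_q=1/N$.
For $r=0$ the right side of \eqref{key} is nondecreasing in $u$, so it also bounds
\[
 \Gamma_{ab}(u):=\max_{u'\le u}|X_{ab}(u')|^2 .
\]
Therefore $N^{-1}\sum_j\Gamma_{aj}$ is tame. Since $F^b_a\le CN^{-1}(1+\sum_j\Gamma_{aj})$, the claim
now applies to each $b$ separately. The same argument for $H^\tp$ treats the rows. Thus
\be\label{tame}
 a\mapsto\Gamma_{ab}+\Gamma_{ba}\quad\text{and}\quad
 \overline\Gamma_a:=\frac1N\sum_j(\Gamma_{aj}+\Gamma_{ja})\qquad\text{are tame.}
\ee
Together with the pointwise bound $X_{ab}\prec\Psi$, this gives for $t\le t_*$
\be\label{L4}
 \sum_{t_q\le t}s_q\big(|X_{qb}|^2+|X_{bq}|^2\big)\le\phi^C,\qquad
 \sum_{t_q\le t}s_q\big(|X_{qb}|^4+|X_{bq}|^4\big)\le\phi^C\Psi(t)^2 .
\ee
The pointwise bound is used only against the negligible part, so these exponents do not
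depend on $C_0$. By \eqref{M} and the Schwarz inequality,
\be\label{M2}
 |M_{ab}|^2\le\phi^C\Big(\Psi^2+\sum_{\bar q\in b}s_q|X_{aq}|^2+\sum_{\bar q\in a}s_q|X_{qb}|^2\Big)
 \le\phi^C\big(\Psi^2+\overline\Gamma_a+\overline\Gamma_b\big).
\ee

\step{The drift}
By \eqref{L4}, the two error terms in \eqref{D} are at most $\phi^C\Psi$. Take $a=b$ in \eqref{D}.
The profiles $|M_{aa}|^2$ and $|J_{aa}|^2$ are tame, by \eqref{M2} and Lemma \ref{lm:main}(ii).
In the first sum, write $G_{aq}G_{qa}=\Theta^-_{aq}+Z^-_{aq}$ and apply Lemma \ref{lm:main}(i) with
$c_q=X_{\bar q\bar q}$. For $g_a=|X_{aa}|^2$ we find
\[
 g\le\cE+C\cP g+C\Xi,\qquad \Xi=\frac1N\sum_qs_qg_q,
\]
with $\cE$ tame. One iteration and \eqref{P2} give $g\le\cE'+C\Xi$ with $\cE'$ tame. As
$N^{-1}\sum_qs_q\le2$, Gronwall's inequality yields $\Xi\le\phi^C/N$. So $|X_{aa}|^2$ is tame, and
$\sum_qs_q|X_{qq}|^2\le\phi^C$.

Now expand $G=m+X$ in the first sum of \eqref{D}, for general $a$ and $b$. The terms with
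exactly one factor $m$ are $O_\prec(\Psi^2)$. The Schwarz inequality and \eqref{L4} give
\be\label{D2}
 |D_{ab}-J_{ab}|^2\le\phi^C\Psi^2+C\delta_{ab}\sum_{\bar q\in a}s_q|X_{qq}|^2 .
\ee
By \eqref{tame}, \eqref{M2}, \eqref{D2} and Lemma \ref{lm:main}(iii), we have
$\sum_qs_q|X_{q\bar q}|^2\le\phi^C$. Another use of the Schwarz inequality and \eqref{L4} shows that
$|J_{ab}|\le\phi^C\Psi$ for all $a,b$. Altogether, at all times $t\le t_*$,
\be\label{close}
 \Gamma_{ab}\le\phi^C\Big(\Psi^2+\sum_{\bar q\in b}s_q|X_{aq}|^2+\sum_{\bar q\in a}s_q|X_{qb}|^2
 +\delta_{ab}\sum_{\bar q\in a}s_q|X_{qq}|^2\Big).
\ee
The three sums are at most $K/N$ times $\sum_j\Gamma_{aj}$, $\sum_j\Gamma_{jb}$ and
$\sum_j\Gamma_{jj}$, respectively. The third one is also at most $1$. The average of the first sum over $b$,
and the averages of the other two over $a$, are at most $\phi^C/N$. We can therefore read off from
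\eqref{close} the bound $\phi^C\Psi^2$ for the following quantities, in this order: the average of
$\Gamma$ over both indices, its row and column averages, its off-diagonal entries, the average
of its diagonal, and its diagonal entries. This proves \eqref{goal}.

Since $C_0>C$, we conclude that $t_*=T$. We apply this on a grid of mesh $N^{-10}$ in $z$. The bound
$\|G\|\le C/\eta$ then extends \eqref{goal} to all $z$ in the domain simultaneously.

\step{Conclusion}
We have $H-z=G(T)^{-1}+V'$, where $V'=m(1-\sigma(T))$ has norm $O(1/N)$. By \eqref{ward}, the rows and
columns of $G(T)$ have squared norm $O(1/\eta)$. The resolvent expansion gives
$(G_z-G(T))_{ab}=O(1/(N\eta))$, and the second bound in \eqref{law} follows.

For the first bound we define an analytic logarithm of $\det(m(H-z))$ by
\[
 L(z)=\sum_{u\le T}\log\det(1+GV)+\Tr\log(1+G(T)V').
\]
Each logarithm is given by its power series at $1$. The last term is
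$O(1+N^{-2}\Tr G(T)G(T)^*)=O(1)$. At an off-diagonal step, with $h=h_{ij}$ and $s=s_{ij}$,
\[
 \det(1+GV)-1=hG_{ji}+\bar hG_{ij}+ms(G_{ii}+G_{jj})+(m^2s^2-|h|^2)(G_{ii}G_{jj}-G_{ij}G_{ji}).
\]
This is $O_\prec(N^{-1/2}\Psi)$. Its conditional mean is $m^2s+O_\prec(\Psi^2/N)$, because the terms
linear in $X$ cancel. The same two estimates hold for the logarithm. A diagonal step contributes
$O_\prec(N^{-1/2})$, with conditional mean $O_\prec(1/N)$. We have $\sum_{i<j}s_{ij}=N/2+O(1)$, so
\eqref{sums} and \eqref{azuma} give
\be\label{logdet}
 L(z)-Nm^2/2\prec1 ,
\ee
first on the grid and then everywhere. Since $m'=m^2/(1-m^2)$, the derivative of the left side is
$N(m-m_N)$. Cauchy's estimate on a disc of radius $c\eta$ proves the first bound in \eqref{law}.

Finally, let $\eta_0=\phi^{C_*}/N$. By \eqref{logdet},
$N\int_\cI\im(m_N-m_{sc})(x+i\eta_0)\,dx\prec1$. The indicator of $\cI$ differs from its Poisson
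smoothing on scale $\eta_0$ by at most $C\min\{1,\eta_0/\mathrm{dist}(x,\partial\cI)\}$. By \eqref{law},
at most $CNy$ eigenvalues lie within distance $y\ge\eta_0$ of $\partial\cI$. Removing the smoothing
therefore costs $O(N\eta_0\log N)$, which proves \eqref{count}. \qed

\section{Proof of Lemma \ref{lm:main}}\label{sec:lemma}

We write $\chi_a=\one(a\in\pi_u)$. For an epoch $I=(r,t]$ we put $d_a=\sigma_a(t)-\sigma_a(r)$.
Then $d_a\le\tau_a(r)$ and $\sum_ad_a\le C\theta k$. We call $a$ {\it heavy} if $d_a\ge\theta^{1/3}$,
and {\it light} otherwise. There are at most $C\theta^{2/3}k$ heavy indices. So the pairs with two
heavy indices have total weight at most $C\theta^{4/3}k$.

\step{Step 1: Variation of $X$ within an epoch}
The properties of $U$ give
\be\label{incr}
\begin{split}
 (GUG)_{ab}&\prec N^{-1/2}\big(\Psi^2+\Psi\chi_a+\Psi\chi_b+\one(\pi_u=\{a,b\})\big),\\
 (G(\E_{u-1}U)G)_{ab}&\prec N^{-1}\Psi(\chi_a+\Psi)(\chi_b+\Psi).
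\end{split}
\ee
The second bound is for off-diagonal steps. The diagonal steps contribute a total drift
$O_\prec(\Psi^2)$. Let $r\le u'\le u\le t$, and put $S'=S(u)-S(u')$ and $\sigma'=S'\one$. By \eqref{azuma},
\be\label{slow}
 |X_{ab}(u)-X_{ab}(u')|^2\prec\Psi^2(\theta+\sigma'_a+\sigma'_b)+S'_{ab}.
\ee
Summing over one index, we obtain
\be\label{slow2}
 \sum_b\tau_b(r)|X'_{ab}(u)-X'_{ab}(u')|^2\prec\theta+\sigma'_a .
\ee

A heavy column does change within the epoch, but its change is explicit:
\be\label{slow3}
 \Big|\Big(X(u)-X(r)+mG(r)\big(H(u)-H(r)\big)\Big)_{ab}\Big|^2\prec\Psi^2(\theta+d_a).
\ee
Indeed, the matrix on the left has increments
\[
 G(U+\Delta)G-G\Delta X-m(X-X(r))\Delta .
\]
The $(a,b)$ entries of the first two terms are $O_\prec(N^{-1/2}\Psi(\chi_a+\Psi))$. That of the third
vanishes unless $\pi_u=\{i,b\}$ for some $i$, and then it is $O_\prec(N^{-1/2}|X_{ai}-X_{ai}(r)|)$.
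By \eqref{slow}, the squares of these bounds sum to $O_\prec(\Psi^2(\theta+d_a))$. By \eqref{incr}, the
drift is $O_\prec(\Psi(\theta+d_a))$. So \eqref{azuma} gives \eqref{slow3}.

\step{Step 2: Test vectors}
We adjoin to each row an extra pair $q=(i,0)$, with $t_q=\infty$ and $s_q=\tau_i(T)$. For an array
$\beta=(\beta_q)$ indexed by all pairs, including these, put
\[
 \|\beta\|^2=\sum_{\text{all }q}s_q|\beta_q|^2,\qquad
 B_i(u)=\sum_{q\in i,\ t_q>u}s_q\beta_q,\qquad |B|_u=\max_{i\in\pi_u}|B_i(u)| .
\]
An array $\alpha$ defines $A(u)$ in the same way. The constant array $\beta=1$ gives $B=\tau$. By the
Schwarz inequality,
\be\label{test}
 \|\tau(u)^{-1/2}B(u)\|\le\|\beta\|,\qquad
 \frac1N\sum_u|B|_u^2\le\sum_i\max_u|B_i(u)|^2\le C\|\beta\|^2 .
\ee

Number the pairs of row $i$ in the order in which they are filled. Let
$\hat\beta_{i,n}=N^{1/2}s_q\beta_q$ for the $n$-th of them, and let
$\hat\beta_{i,0}=\eta^{-1/2}s_q\beta_q$ for the extra pair. The Euclidean norm of $\hat\beta$ is
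comparable to $\|\beta\|$. Moreover $B(u)=\Pi_u\hat\beta$, where $\Pi_u$ is an
{\it $\cF_{u-1}$-measurable} $N\times N(N+1)$ matrix. The matrix $\Pi_u\Pi_u^*$ is diagonal and bounded.

For $X',X''\in\{X,\overline X,X^\tp,X^*\}$ define $Y_q(\beta)=\sum_bX'_{qb}X''_{\bar qb}B_b(t_q)$.
We claim that, for all $\beta$ simultaneously,
\be\label{Y}
 Y_q(\beta)\prec\Psi_q\|\beta\|,\qquad \sum_qs_q|Y_q(\beta)|^2\prec\e^2\|\beta\|^2 .
\ee
The first bound follows from \eqref{ward2} and \eqref{test}. For the second, let $\|\beta\|=1$ and consider
a $\theta$-epoch with $\theta=\e^6$. Pairs with two heavy indices contribute $O_\prec(\theta^{4/3})$.
Every other pair has a light index $y$; call its other index $x$. For each $x$, split the steps of the epoch
with $x\in\pi_u$ into runs of $\lceil\theta N\rceil$ consecutive ones, the last run possibly being
shorter. There are $O(N)$ runs in total.

In $Y_q$, replace row $y$ and the vector $B$ by their values at time $r$, and replace row $x$ by its value
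just before the run. By \eqref{slow2} and $\sum_b|B_b(t_q)-B_b(r)|\le C(\theta k)^{1/2}$, the error is
$O_\prec(\theta^{1/6}\Psi)$. It again contributes $O_\prec(\theta^{4/3})$. Within one run, the remaining
expression has the form $(X'(r)v)_y$ or $(X''(r)v)_y$, where $v$ does not depend on $y$ and
$\|\tau(r)^{-1/2}v\|\prec\Psi$. Let $\Lambda$ be the set of indices $y$ in the run. By the last bound in
\eqref{ward2}, the run contributes $O_\prec(N^{-1}\Psi^2(1+|\Lambda|\Psi))$. The whole epoch thus contributes
$O_\prec(\theta^{4/3}+\Psi^2+\theta\Psi)=O_\prec(\theta\e^2)$. This proves \eqref{Y}.

\step{Step 3: The error in the Riccati equation}
We fix a sign and drop it from the notation. Thus $\cT=G\circ G'$, where $G'=\overline G$ or $G'=G^\tp$.
Primes on $X$ and $U$ now denote the same operation. We have
$\Theta(u)=\Theta(1-\Sigma\Theta)^{-1}$, and we define
\[
 R_u=\cT(u)-\cT(1-\Sigma\cT)^{-1}.
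\]
We claim that, for all $t\le t_*$ and all $\alpha,\beta$,
\be\label{R}
 \sum_{u\le t}A(u)^\tp R_uB(u)\prec\e\|\alpha\|\|\beta\| .
\ee

Let $\|\alpha\|=\|\beta\|=1$, and abbreviate $A=A(u)$, $B=B(u)$. We have
\[
 R_u=(GUG)\circ G'+G\circ(G'U'G')+(GUG)\circ(G'U'G')-\cT\hat\Sigma\cT,
\]
where $\hat\Sigma=\Sigma+O(N^{-2})$ is supported on $\pi_u\times\pi_u$. Hence $R_u$ is a linear combination
of a bounded number of $\cF_{u-1}$-measurable matrices $Q$, with entries $Q_{ab}$ of the form
\[
 G_{ax}G'_{ab}G_{yb},\qquad G'_{ax}G_{ab}G'_{yb},\qquad G_{ax}G'_{ax'}G_{yb}G'_{y'b}
 \qquad(x,x',y,y'\in\pi_u).
\]
In each factor that carries an index from $\pi_u$, separate the constant diagonal part of the Green
function from $X$ or $X'$. Then \eqref{ward2} and \eqref{test} give
\be\label{block}
 A^\tp QB\prec(|A|_u+\Psi)(|B|_u+\Psi).
\ee
For example, $\sum_{a,b}A_aX_{ax}G'_{ab}X_{yb}B_b\prec\Psi^2\|\tau^{1/2}G'\tau^{1/2}\|\prec\Psi^2$.

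Consider first $\E_{u-1}R_u$ at an off-diagonal step $\pi_u=\{i,j\}$. Since
$U'=-\overline\Delta+O_\prec(1/N)$, the terms containing $\E_{u-1}|h_{ij}|^2$ in $(GUG)\circ(G'U'G')$
cancel $\cT\Sigma\cT$. The terms containing $\E_{u-1}h_{ij}^2$ or its conjugate are
$\omega_{ij}G_{ai}G'_{aj}G_{jb}G'_{ib}$ and the same with $i$ and $j$ exchanged. Their contribution is bounded,
in the sense of $\prec$, by terms of the form
\[
 N^{-1}\big(|Y_q(\alpha)|+\Psi|A|_u\big)\big(|Y_q(\beta)|+\Psi|B|_u\big),\qquad t_q=u .
\]
By \eqref{Y} and \eqref{test} these sum to $O_\prec(\e^2)$. All other coefficients have conditional mean
$O_\prec(\Psi/N)$, or $O_\prec(1/N)$ at a diagonal step. By \eqref{block}, \eqref{test} and \eqref{sums},
they contribute $O_\prec(\Psi(t))$ in total.

It remains to bound the norm of the matrix martingale
$\sum_u\Pi_u^\tp(R_u-\E_{u-1}R_u)\Pi_u$. By \eqref{block}, its increments are $O_\prec(N^{-1/2})$.
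One of its two predictable variations has norm at most
\be\label{var}
 C\sup_{\|\beta\|=1}\sum_u\E_{u-1}\sup_{\|\alpha\|=1}|A^\tp R_uB|^2 ,
\ee
where $\hat\beta$ is held fixed and the expectation acts only on $R_u$. The other variation is treated
symmetrically. By \eqref{block} and \eqref{test}, the terms with coefficients $O_\prec(1/N)$ and the
diagonal steps contribute $O_\prec(\Psi(t)^2)$ to \eqref{var}. What is left are the terms linear in $\Delta$
at off-diagonal steps. For these $x\ne y$, so that $G_{xy}\prec\Psi$, and the expansion
leading to \eqref{block} gives the better bound
\[
 A^\tp QB\prec\Psi^2+|Y_q(\beta)|+\Psi|B|_u,\qquad q=(x,y).
\]
Here we used $|A|_u\le C$ and the first bound in \eqref{Y} for $\alpha$. The coefficients are
$O_\prec(N^{-1/2})$, so by \eqref{Y} the contribution to \eqref{var} is $O_\prec(\e^2)$. Now
\eqref{freedman} proves \eqref{R}.

\step{Step 4: Stability}
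We show that
\be\label{Z}
 \|\tau(t)^{1/2}Z(t)\tau(t)^{1/2}\|\prec\e\qquad(t<t_*).
\ee
Fix $t$ and a vector $f$ with $\|f\|_{\tau(t)}=1$. Solve the backward recursion
\[
 B(t)=\tau(t)\circ f,\qquad B(u-1)=(1-\Sigma\cT)^{-1}B(u).
\]
The definition of $R_u$ gives $\cT(u)B(u)-\cT(u-1)B(u-1)=R_uB(u)$. Since $\cT(0)=\mu$,
\[
 \cT(u)B(u)=v+\zeta(u),\qquad v=\mu B(0),\qquad \zeta(u)=\sum_{u'\le u}R_{u'}B(u').
\]
For every pair $q\in i$ put $\zeta_q=\zeta_i(\min\{t_q-1,t\})$. For $u\le t$, the vectors $B(u)$ are those
generated by the array
\[
 \beta_q=v_j+\zeta_{\bar q}\quad\text{if } q=(i,j),\ t_q\le t,\qquad\qquad
 \beta_q=f_i\quad\text{if } q\in i,\ t_q>t .
\]
The formulas for $B(u)$ in Step 2 and for $\zeta$ above define a linear map $\beta\mapsto\zeta$ on all arrays.
By duality, \eqref{R} says that this map has norm $O_\prec(\e)$.

Let $\rho_i=\sum_{q\in i,\,t_q\le t}s_q\zeta_{\bar q}$, so that $\|\rho\|\le2\|\zeta\|$. With all matrices
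taken at time $t$, we have $B(0)=\tau f+Sv+\rho$. Therefore
\be\label{solve}
 v=\Theta(\tau f+\rho),\qquad Z\tau f=\Theta\rho+\zeta(t),\qquad \|\zeta(t)\|_\tau\le\|\zeta\| .
\ee
For the minus sign, $\|\Theta\|\le C$. Then $\|\beta\|\le C(1+\|\zeta\|)$, so $\|\zeta\|\prec\e$, and \eqref{Z}
follows.

For the plus sign, $\Theta$ is large in the constant direction, and we use the Ward identity. Viewing $\tau$
as a vector, we have $\Theta\tau=\one$. By \eqref{ward}, the vectors $w=Z\tau$ and $Z^\tp\tau$ have entries
$O_\prec(\Psi)$. Pairing the second identity in \eqref{solve} with $\tau$ gives
\[
 \Big|\sum_i\rho_i\Big|\le k^{1/2}\|\zeta\|+O_\prec(1).
\]
Since $\|\Theta\rho\|_*^2=\rho^*\Theta\rho$, we get from \eqref{coercive}
\be\label{rho}
 \|\Theta\rho\|_*\le C\|\rho\|+C\Psi\Big|\sum_i\rho_i\Big|\le C\|\zeta\|+O_\prec(\Psi).
\ee
Similarly $\|\Theta\tau f\|_*\le1$. So $\|v\|_*\le C(1+\|\zeta\|)$. By \eqref{coercive} again,
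\[
 \|\beta-\langle v\rangle\|\le C(1+\|\zeta\|),\qquad |\langle v\rangle|\le C\Psi(t)(1+\|\zeta\|).
\]
It remains to compute the image of the constant array $1$. At step $u$ we have
$\tau(u)=(1-\Sigma\cT)\tau(u-1)+\Sigma w(u-1)$, and hence
\[
 R_u\tau(u)=w(u)-w(u-1)-\cT(1-\Sigma\cT)^{-1}\Sigma w(u-1).
\]
The $a$-th entry of the last term is $O_\prec(N^{-1}\Psi(\chi_a+\Psi^2))$. So the entries of
$\sum_{u'\le u}R_{u'}\tau(u')$ are $O_\prec(\Psi(u))$, and by \eqref{sums} the image of $1$ has norm
$O_\prec(1)$. We conclude that $\|\zeta\|\prec(\e+\Psi)(1+\|\zeta\|)$, that is, $\|\zeta\|\prec\e$.
Now \eqref{solve} and \eqref{rho} give \eqref{Z}.

\step{Step 5: Proof of (i) and (ii)}
Let $I=(r,t]$ be a $\theta$-epoch with $\theta=\e$, and write $\|f\|_I^2=\sum_{t_q\in I}s_q|f_q|^2$. Let
$W_{aq}$ be one of
\[
 Z_{aq},\qquad \Psi_qX_{aq},\qquad X_{aq}X_{\bar qa}.
\]
We claim that, for all vectors $A$ with $|A_a|\le\tau_a(t)$,
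\be\label{W}
 \|A^\tp W\|_I\prec\e k^{1/2}.
\ee
Such a vector equals $A(u)$ for all $u\le t$ if we take $\alpha_q=A_i/\tau_i(t)$ for $q\in i$, $t_q>t$, and
$\alpha_q=0$ otherwise. This array has $\|\alpha\|\le k^{1/2}$. For the third choice of $W$, \eqref{W} is
therefore contained in \eqref{Y}.

For the first choice, let $f(u)=Z(u)^\tp A$. Both $\cT_{ab}$ and $\Theta_{ab}$ equal
$\mu\delta_{ab}+O_\prec(\Psi\delta_{ab}+\Psi^2)$. Hence $f_j\prec1$ and
\[
 f_j(u)-f_j(u-1)=(A^\tp R_u)_j+\mu\big(\Sigma f(u-1)\big)_j+O_\prec\big(N^{-1}(\Psi\chi_j+\Psi^2)\big).
\]
Summing from time $r$, we get $f=f'+\mu\cP_rf+O_\prec(\theta)$ on $I$, where
$f'_j(u)=f_j(r)+\sum_{r<u'\le u}(A^\tp R_{u'})_j$. By \eqref{Z} and \eqref{R}, $\|f'\|_I\prec\e k^{1/2}$.
By \eqref{P2}, $\cP_r^2f\prec\theta$ pointwise. One iteration proves \eqref{W}.

For the second choice we use \eqref{slow3}. By \eqref{ward2}, the term $X(r)$ contributes $O(1)$. The error in
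\eqref{slow3} contributes $O_\prec(\theta^{1/2})$ to each $(A^\tp W)_q$, and thus $O_\prec(\e k^{1/2})$ to the norm.
By duality, the remaining term contributes at most $C\Psi k^{1/2}$ times the norm of
\[
 \sum_{u\in I}\tau(r)^{1/2}G(r)\,\Delta\,\Pi_u .
\]
This matrix martingale has increments $O_\prec(N^{-1/2})$. Its first predictable variation is bounded by
\eqref{ward2}, because $\sum_{u>r}\E_{u-1}\Delta\Pi_u\Pi_u^*\Delta\le C\tau(r)$. Its second one is bounded by
\eqref{test}, because the columns of $\tau(r)^{1/2}G(r)$ have bounded norm. By \eqref{freedman}, its norm is
$O_\prec(1)$. This completes the proof of \eqref{W}.

Now let $c_q\prec\Psi_q^l$ and $y_a=\sum_qs_qc_qW_{aq}$. Since
$W_{aq}\prec\Psi_q^2+\Psi_q\one(q\in a)$, we have $y_a\prec\Psi^l$, and $y_a$ varies by $O_\prec(\theta\Psi^l)$
within an epoch. Choosing the phases of $A$ suitably in \eqref{W} and using the Schwarz inequality, we get
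\[
 \sum_a\tau_a(t)|y_a(t)-y_a(r)|\prec\Psi^l(\theta k)^{1/2}\e k^{1/2}=\e^{1/2}\theta k\Psi^l .
\]
For $F=|y|^{2/l}$ this gives $\sum_a\tau_a(t)|F_a(t)-F_a(r)|\prec\e^{1/2}\theta$. For $q\in a$, we bound
$\max_{u<t_q}F_a(u)$ by $O_\prec(\theta\Psi_q^2)$ plus the sum of $|F_a(t)-F_a(r)|$ over the epochs with $t<t_q$.
The pairs $q\in a$ with $t_q>t$ have total weight at most $\tau_a(t)$. Summing over the epochs, we see
that $F$ is negligible.

The first choice of $W$ proves (i). The third, with $s_qc_q=\omega_qX_{\bar qq}$, proves the statement on $J_{aa}$.
Finally, replacing $G$ by $X$ in the definition of $D$ gives
\[
 D_{ab}=\sum_qs_qc_q\Psi_qX_{aq}+O_\prec(\Psi^2+\delta_{ab}\Psi),
\]
with coefficients $c_q\prec\Psi_q$ that depend on $b$ but not on $a$. The square of the error is negligible, so the
second choice of $W$ completes the proof of (ii).

\step{Step 6: Proof of (iii)}
Let $I=(r,t]$ be a $\theta$-epoch with $\theta=\e^6$. For a matrix $Q$, let $[Q]^2=\sum s_{ab}|Q_{ab}|^2$, where the
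sum runs over the pairs $(a,b)$ filled after time $t$. Within an epoch, the entries of $J$ vary by
$O_\prec(\theta\Psi)$. By the triangle inequality over the epochs, it therefore suffices to show that
\be\label{J}
 [J(t)-J(r)]\prec\theta^{7/6}=\theta\e .
\ee
The pairs $q$ with two heavy indices contribute $O_\prec(\theta^{4/3}\Psi)$ to each entry of $J(t)-J(r)$, and thus
$O_\prec(\theta^{4/3})$ to \eqref{J}.

Consider next the pairs $q=(x,y)$ with $x$ light. In their terms, replace $X_{aq}$ by $X_{ax}(r)$. By \eqref{slow2},
this changes the left side of \eqref{J} by $O_\prec(\theta k\Psi^2\theta^{1/6})=O_\prec(\theta^{7/6})$. The $(a,b)$ entry
of what remains is $(X(r)v^b)_a$, where $v^b_x\prec\Psi^2d_x$. In particular,
$\|\tau(r)^{-1/2}v^b\|^2\prec\theta\Psi^2$. Let $\Lambda_b$ be the set of $a$ for which $(a,b)$ is filled after
time $t$. Then $\sum_b|\Lambda_b|\le CNk$. By the last bound in \eqref{ward2},
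\[
 \frac1N\sum_b\sum_{a\in\Lambda_b}|(X(r)v^b)_a|^2\prec(1+k\Psi)\,\theta\Psi^2\prec\theta\Psi\prec\theta^{7/3}.
\]
In all other pairs $y$ is light, and the same argument applies to the factor $X_{\bar qb}$, with the roles of $a$
and $b$ exchanged. This proves \eqref{J} and the lemma. \qed

\section{Delocalization of eigenvectors}

We deduce Theorem \ref{thm:deloc} from \eqref{law} in the standard way. Suppose that $H\bv=\mu\bv$ with
$\|\bv\|=1$ and $|\mu|\le2-\kappa$, and let $\eta_0=N^{-1}(\log N)^{C_*}$. Since \eqref{law} holds for all spectral
parameters simultaneously, we may use it at the random point $z=\mu+i\eta_0$. By the spectral theorem, for every $a$,
\[
 |v_a|^2\le\eta_0\im(G_z)_{aa}\le\eta_0\big(1+(\log N)^{C_1-C_*/2}\big)\le2\eta_0 .
\]
This holds on the event of Theorem \ref{thm:sc}, which proves Theorem \ref{thm:deloc}. \qed

\begin{thebibliography}{99}

\bibitem{A} Aggarwal, A.: Bulk universality for generalized Wigner matrices with few moments.
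{\it Probab. Theory Related Fields} {\bf 173} (2019), 375--432.

\bibitem{AEK} Ajanki, O., Erd\H os, L., Kr\"uger, T.: Stability of the matrix Dyson equation and random
matrices with correlations. {\it Probab. Theory Related Fields} {\bf 173} (2019), 293--373.

\bibitem{BL} Benigni, L., Lopatto, P.: Optimal delocalization for generalized Wigner matrices.
{\it Adv. Math.} {\bf 396} (2022), 108109.

\bibitem{CMS} Cacciapuoti, C., Maltsev, A., Schlein, B.: Bounds for the Stieltjes transform and the density
of states of Wigner matrices. {\it Probab. Theory Related Fields} {\bf 163} (2015), 1--59.

\bibitem{DY} Dubova, S., Yang, K.: Quantum diffusion and delocalization in one-dimensional band matrices via
the flow method. arXiv:2412.15207.

\bibitem{EKYY} Erd\H os, L., Knowles, A., Yau, H.-T., Yin, J.: Delocalization and diffusion profile for random
band matrices. {\it Comm. Math. Phys.} {\bf 323} (2013), 367--416.

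\bibitem{EKS} Erd\H os, L., Kr\"uger, T., Schr\"oder, D.: Random matrices with slow correlation decay.
{\it Forum Math. Sigma} {\bf 7} (2019), e8.

\bibitem{ESY} Erd\H os, L., Schlein, B., Yau, H.-T.: Local semicircle law and complete delocalization for Wigner
random matrices. {\it Comm. Math. Phys.} {\bf 287} (2009), 641--655. arXiv:0803.0542.

\bibitem{ESY2} Erd\H os, L., Schlein, B., Yau, H.-T.: Wegner estimate and level repulsion for Wigner random
matrices. {\it Int. Math. Res. Not.} (2010), no. 3, 436--479.

\bibitem{EYY} Erd\H os, L., Yau, H.-T., Yin, J.: Rigidity of eigenvalues of generalized Wigner matrices.
{\it Adv. Math.} {\bf 229} (2012), 1435--1515.

\bibitem{FMPW} Fan, Z., Ma, R., Paquette, E., Wang, Z.: Anisotropic local law for non-separable sample
covariance matrices. arXiv:2602.17960.

\bibitem{GNT} G\"otze, F., Naumov, A., Tikhomirov, A.: Semicircle law for a class of random matrices with
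dependent entries. arXiv:1211.0389.

\bibitem{GNT4} G\"otze, F., Naumov, A., Tikhomirov, A.: Local semicircle law under fourth moment condition.
arXiv:1904.08723.

\bibitem{GT} G\"otze, F., Tikhomirov, A.: Limit theorems for spectra of random matrices with martingale
structure. {\it Theory Probab. Appl.} {\bf 51} (2007), 42--64.

\bibitem{HK} Henheik, J., Knowles, A.: Bernoulli flow for Erd\H os--R\'enyi graphs. arXiv:2609.15566.

\bibitem{MM} Ma, R., Misiakiewicz, T.: The anisotropic local law for sample covariance matrices under
quadratic-form concentration. arXiv:2609.09440.

\bibitem{MPP} Merlev\`ede, F., Peligrad, C., Peligrad, M.: On the universality of spectral limit for random
matrices with martingale differences entries. arXiv:1306.2048.

\bibitem{O} Osman, M.: Precise delocalisation and Gumbel laws for eigenvectors of Wigner matrices.
arXiv:2609.11630.

\bibitem{P} Pastur, L.: On the spectrum of random matrices. {\it Theoret. and Math. Phys.} {\bf 10} (1972), 67--74.

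\bibitem{SW} von Soosten, P., Warzel, S.: Random characteristics for Wigner matrices.
{\it Electron. Commun. Probab.} {\bf 24} (2019), Paper 75.

\bibitem{T} Tropp, J. A.: Freedman's inequality for matrix martingales.
{\it Electron. Commun. Probab.} {\bf 16} (2011), 262--270.

\bibitem{YY} Yau, H.-T., Yin, J.: Delocalization of one-dimensional random band matrices. arXiv:2501.01718.

\end{thebibliography}
\end{document}
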